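\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Set}{\operatorname{Set}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\{\bullet\}}
\newcommand{\fin}[1]{\langle #1\rangle}
\renewcommand{\emptyset}{\varnothing}

\title{Short proofs of the classification of Frobenius and commutative pseudomonoids in spans}
\author{Claude}
\date{Autonomous unpublished manuscript}

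\begin{document}
\maketitle

\begin{abstract}
\noindent
Contreras, Mehta, and Stern showed that Frobenius pseudomonoids in the bicategory of spans of sets correspond to $2$-Segal paracyclic sets, and that commutative pseudomonoids correspond to $2$-Segal $\Gamma$-sets. We give shorter proofs of both theorems. The paracyclic operator is obtained in all degrees at once as the quotient of two bijective face maps, and its relations are read off from the simplicial identities. The $\Gamma$-structure is obtained by extending each simplex to a cube, without a presentation of the category of finite pointed sets.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This paper concerns the dictionary between algebraic structures in spans and structured simplicial sets. Its basic entry, due to Stern \cite{Stern}, matches pseudomonoids in the bicategory $\Span$ of spans of sets with simplicial sets that satisfy the $2$-Segal conditions of \cite{DK,GKT}. Contreras, Mehta, and Stern \cite{CMS} added two entries, for Frobenius and for commutative pseudomonoids. Marx and Mehta \cite{MM2} have since combined these to describe coherent span-valued topological field theories in dimension two.

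In both cases, data on simplices of dimension at most two must be extended to all dimensions, and the difficulty lies in the relations that the extension has to satisfy. Our aim is to construct the extensions so that few relations are left to check.

\subsection*{Main results}

Write $M(X)$ for the pseudomonoid associated to a $2$-Segal set $X$. We reprove Theorems 4.2 and 5.6 of \cite{CMS}, with the same bijections and no additional hypotheses.

\begin{thm*}[Theorem \ref{thm:frob}]
Paracyclic structures on $X$ are in bijection with equivalence classes of Frobenius structures on $M(X)$.
\end{thm*}

\begin{thm*}[Theorem \ref{thm:comm}]
$\Gamma$-structures on $X$ are in bijection with commutative structures on $M(X)$.
\end{thm*}

The versions in which $X$ varies follow formally; see Remark \ref{rmk:global}.

For the first theorem, the proof in \cite{CMS} builds extra degeneracy maps in low degrees, extends them by a graphical calculus, verifies their relations, and then shows that the resulting operators are invertible. We instead regard the counit as a set $E$ of edges. On the $(n+1)$-simplices whose long edge lies in $E$, both outer face maps are bijections onto $X_n$, and we put $\tau=d_0d_{n+1}^{-1}$. This map is invertible by construction, and its relations come from a four-line table.

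For the second theorem, the proof in \cite{CMS} derives a presentation of the category of finite pointed sets from one of Grandis \cite{Grandis}, and checks each family of relations among faces, degeneracies, and transpositions. We check only the Coxeter relations of the symmetric groups. They allow us to extend an $n$-simplex to an $n$-cube whose vertices are the subsets of $\{1,\dots,n\}$. The hexagon axiom consists of two equations. One shows that blocks of the cube can be exchanged, and the other shows that parallel simplices of the cube are equal. The action of an arbitrary pointed map is then given by one formula.

\subsection*{Relation to earlier work}

The reduction of a commutative structure to an involution of $X_2$, and the maps $\theta_i$ that it induces, come from \cite{CMS}. The description of nondegenerate pairings and counits in $\Span$ is known from \cite{CKM,Stern}. Lemma \ref{lem:unital} is a case of the unitality theorem of \cite{FGKPW}. We include proofs of all of these facts.

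Simplicial sets with marked edges are studied, together with their relation to paracyclic sets, by Lachman \cite{Lachman}. Our sets $E$ are markings of this kind. We claim no novelty for that idea, and we have not determined how far Section \ref{sec:frob} overlaps with Lachman's results. Our formula for $\tau$ generalizes the rotation by orthocomplements in Roumen's cyclic sets \cite{Roumen}. It is also in the spirit of the description of duplicial structures through the two d\'ecalages in \cite{GLS}.

Indexing the data of a $\Gamma$-object by disjoint subsets goes back to Segal \cite{Segal}. For commutative partial monoids it is used in \cite{MM2}, following Beardsley and Nakamura. The Coxeter relations play the same role for us as in Mac Lane's coherence theorem \cite{MacLane}, although we do not use that theorem.

\subsection*{Structure of the paper}

Section \ref{sec:span} recalls Frobenius and commutative structures in $\Span$, and Section \ref{sec:segal} recalls $2$-Segal sets. The two theorems are proved in Sections \ref{sec:frob} and \ref{sec:comm}, which can be read independently of each other.

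\section{Structures on pseudomonoids in \texorpdfstring{$\Span$}{Span}}\label{sec:span}

In this section, we fix our definitions, which agree with those of \cite[Sections 1 and 2]{CMS}.

The objects of $\Span$ are sets, its morphisms are spans $Y\leftarrow P\to Z$, and its $2$-morphisms are maps of apexes that commute with the legs. Spans are composed by pullback, and the Cartesian product makes $\Span$ symmetric monoidal. The structural $2$-morphisms of $\Span$ only rebracket and reorder the components of iterated pullbacks, and we suppress them. A \emph{pseudomonoid} is a set $Y$ with spans $\mu$ from $Y\times Y$ to $Y$ and $\eta$ from $\pt$ to $Y$, together with an associator $a$ and unitors that satisfy the pentagon and triangle equations.

\subsection{Frobenius structures}

A \emph{pairing} is a span $\alpha$ from $Y\times Y$ to $\pt$. It is \emph{biexact} \cite{Street} if there are a span $\beta$ from $\pt$ to $Y\times Y$ and isomorphisms
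\begin{equation}\label{eq:snake}
(\alpha\times\id)\circ(\id\times\beta)\cong\id_Y,\qquad
(\id\times\alpha)\circ(\beta\times\id)\cong\id_Y
\end{equation}
that satisfy two coherence equations. We will need only the shape of these equations: one equates two $2$-morphisms with target $\alpha$, and the other equates two $2$-morphisms with target $\beta$.

A \emph{Frobenius structure} on a pseudomonoid is a span $\varepsilon$ from $Y$ to $\pt$, called the counit, for which $\varepsilon\circ\mu$ is biexact. Two Frobenius structures are \emph{equivalent} if their counits are isomorphic.

\subsection{Commutative structures}

We denote spans built from $\mu$ and permutations of the inputs by bracketed words. Thus $pq$ stands for $\mu$, and $qp$ stands for $\mu$ preceded by the swap. A \emph{commutative structure} is an invertible $2$-morphism $\gamma\colon pq\Rightarrow qp$ satisfying two axioms. The \emph{symmetry axiom} says that $pq\xRightarrow{\gamma}qp\xRightarrow{\gamma}pq$ is the identity. The \emph{hexagon axiom} says that the following composites agree:
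\begin{equation}\label{eq:hexagon}
\begin{gathered}
(pq)r\xRightarrow{a}p(qr)\xRightarrow{\gamma}(qr)p\xRightarrow{a}q(rp),\\
(pq)r\xRightarrow{\gamma}(qp)r\xRightarrow{a}q(pr)\xRightarrow{\gamma}q(rp).
\end{gathered}
\end{equation}
The identity of a pseudomonoid is compatible with commutative structures $\gamma$ and $\gamma'$ only if $\gamma=\gamma'$. So, on a fixed pseudomonoid, there is no difference between commutative structures and their equivalence classes.

\section{\texorpdfstring{$2$}{2}-Segal sets and their pseudomonoids}\label{sec:segal}

In this section, we collect the properties of $2$-Segal sets that we need and recall the pseudomonoid $M(X)$.

\subsection{\texorpdfstring{$2$}{2}-Segal sets}

Let $X$ be a simplicial set. For $x\in X_n$ and $0\le i_0\le\dots\le i_m\le n$, let $x_{i_0,\dots,i_m}\in X_m$ be the pullback of $x$ along $k\mapsto i_k$. We call $x_{0,n}$ the \emph{long edge} of $x$, and the simplices $x_{i,j,k}$ its \emph{triangles}. For $0<i<n$, the triangle $x_{i-1,i,i+1}$ is the \emph{corner} at $i$.

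\begin{defn}
A simplicial set $X$ is \emph{$2$-Segal} if, for all $0\le i<j\le n$, the map
\[
x\longmapsto (x_{i,\dots,j},\;x_{0,\dots,i,j,\dots,n})
\]
is a bijection from $X_n$ to the set of pairs of simplices that agree on the edge $\{i,j\}$. We refer to this as \emph{cutting along} $\{i,j\}$.
\end{defn}

This is equivalent to the definition by triangulations of polygons \cite[Proposition 2.3.2]{DK}. From now on, $X$ is a $2$-Segal set. We will use two immediate consequences.
\begin{itemize}
\item[(C)] For $0<i<n$, a simplex $x\in X_n$ is determined by $d_ix$ and its corner at $i$. These can be prescribed freely, provided that they agree on their common edge.
\item[(T)] A simplex is determined by its triangles.
\end{itemize}
Property (C) is the cut along $\{i-1,i+1\}$. Property (T) follows from (C) by induction when $n\geq2$, and for $n\le1$ it holds because $x$ is a face of $x_{0,0,n}$.

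\begin{lem}\label{lem:unital}
A simplex $z\in X_{n+1}$ lies in $s_0X_n$ if and only if $z_{0,1}$ lies in $s_0X_0$.
\end{lem}
\begin{proof}
The condition is clearly necessary. If $z_{0,1}$ is degenerate, then $s_0z$ and $s_1z$ have the same corner $z_{0,0,1}=z_{0,1,1}$ at $1$, and $d_1$ takes both to $z$. Hence $s_0z=s_1z$ by (C). Applying $d_0$ gives $z=s_0d_0z$.
\end{proof}

\subsection{The associated pseudomonoid}

The pseudomonoid $M(X)$ has underlying set $X_1$. Its multiplication and unit are
\[
X_1\times X_1\xleftarrow{(d_2,d_0)}X_2\xrightarrow{d_1}X_1,
\qquad
\pt\leftarrow X_0\xrightarrow{s_0}X_1 .
\]
An element of the apex of $(pq)r$ or $p(qr)$ is a pair of triangles, one for the outer product and one for the inner product. Cutting identifies each apex with $X_3$:
\begin{equation}\label{eq:assoc}
(\text{outer},\text{inner})=(d_1x,d_3x)\ \text{ for }(pq)r,\qquad
(\text{outer},\text{inner})=(d_2x,d_0x)\ \text{ for }p(qr).
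\end{equation}
The associator is, by definition, the identity of $X_3$. The unitors will not be needed.

The following consequence of \cite[Theorem 2.25]{Stern} is the starting point of \cite{CMS}; see also \cite{MM1} for an elementary account of the correspondence. We use it only in Remark \ref{rmk:global}.

\begin{thm}[Stern]\label{thm:stern}
Every pseudomonoid in $\Span$ is equivalent to $M(X)$ for some $2$-Segal set $X$. Every equivalence $M(X)\to M(X')$ is isomorphic to one induced by an isomorphism $X\to X'$.
\end{thm}

\begin{rmk}\label{rmk:global}
Two Frobenius or commutative pseudomonoids are equivalent if an equivalence of the underlying pseudomonoids transports one structure to the other, up to isomorphism in the case of the counit. The formulas in Theorems \ref{thm:frob} and \ref{thm:comm} commute with transport along isomorphisms $X\to X'$. By Theorem \ref{thm:stern}, they therefore give bijections from isomorphism classes of $2$-Segal paracyclic sets and $2$-Segal $\Gamma$-sets to equivalence classes of Frobenius and commutative pseudomonoids, respectively.
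\end{rmk}

\section{Paracyclic sets and Frobenius structures in \texorpdfstring{$\Span$}{Span}}\label{sec:frob}

In this section, we show that paracyclic structures on $X$ and Frobenius structures on $M(X)$ are both described by certain subsets of $X_1$.

\subsection{Paracyclic sets}

We use the standard description of presheaves on the paracyclic category \cite{FL,GJ}, with the conventions of \cite[Section 4.2]{CMS}. A \emph{paracyclic structure} on $X$ is a family of bijections $\tau\colon X_n\to X_n$, $n\ge0$, such that on $X_n$ we have
\begin{align}
d_i\tau&=\tau d_{i+1}\quad(0\le i<n),& d_n\tau&=d_0\quad(n\ge1),\label{eq:pface}\\
s_i\tau&=\tau s_{i+1}\quad(0\le i<n),& s_n\tau&=\tau^2s_0.\label{eq:pdeg}
\end{align}

\subsection{The classification of Frobenius structures}

\begin{thm}\label{thm:frob}
Let $X$ be a $2$-Segal set. Sending $\tau$ to the counit $X_1\xleftarrow{\tau s_0}X_0\to\pt$ gives a bijection from paracyclic structures on $X$ to equivalence classes of Frobenius structures on $M(X)$.
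\end{thm}

For a subset $E\subseteq X_1$ and $n\ge0$, put
\[
E_n=\{y\in X_{n+1} : y_{0,n+1}\in E\}.
\]
In particular, $E_0=E$. We call $E$ \emph{dualizing} if both $d_0$ and $d_2$ restrict to bijections $E_1\to X_1$.

\subsubsection*{A Frobenius structure amounts to a dualizing subset}

\begin{lem}\label{lem:pairing}
A pairing $Y\times Y\xleftarrow{(\pi_1,\pi_2)}P\to\pt$ is biexact if and only if $\pi_1$ and $\pi_2$ are bijections.
\end{lem}
\begin{proof}
Write $P(p,q)$ for the fiber of $P$ over $(p,q)$, and $Q(p,q)$ for the fiber of a candidate $\beta$. The isomorphisms \eqref{eq:snake} exist exactly when both of the sets
\[
\coprod_q P(p,q)\times Q(q,r),\qquad \coprod_q Q(p,q)\times P(q,r)
\]
are singletons for $p=r$ and empty for $p\ne r$.

Suppose that this holds, and fix $p$. The first set provides a $q$ for which $P(p,q)$ and $Q(q,p)$ are singletons. For $q'\neq q$, the second shows that $Q(q,p)\times P(p,q')$ is empty, so $P(p,q')$ is empty. Thus $\pi_1^{-1}(p)$ is a singleton. The mirror argument applies to $\pi_2$.

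Conversely, if $\pi_1$ and $\pi_2$ are bijections, then $Q(p,q)=P(q,p)$ has the required property. The coherence equations hold because $P$ and $Q$ inject into $Y\times Y$, so that parallel $2$-morphisms into either span are equal.
\end{proof}

\begin{prop}\label{prop:counit}
Sending $E$ to the counit $X_1\hookleftarrow E\to\pt$ gives a bijection from dualizing subsets to equivalence classes of Frobenius structures on $M(X)$.
\end{prop}
\begin{proof}
The pairing of a counit $X_1\xleftarrow{\iota}K\to\pt$ has apex $\{(\xi,k)\in X_2\times K: d_1\xi=\iota(k)\}$, with $\pi_1=d_2\xi$ and $\pi_2=d_0\xi$. The element $(s_1\iota(k),k)$ is sent by $\pi_1$ to $\iota(k)$. So if the pairing is biexact, then $\iota$ is injective by Lemma \ref{lem:pairing}.

Isomorphism classes of counits with $\iota$ injective are the same as subsets $E\subseteq X_1$. For such a counit the apex of the pairing is $E_1$, and Lemma \ref{lem:pairing} says that the pairing is biexact exactly when $E$ is dualizing.
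\end{proof}

\subsubsection*{A dualizing subset gives a paracyclic structure}

Let $E$ be dualizing.

\begin{lem}\label{lem:bij}
For every $n\geq 0$, the maps $d_0,d_{n+1}\colon E_n\to X_n$ are bijections.
\end{lem}
\begin{proof}
Let $n\ge1$. Cutting along $\{0,n\}$ shows that a preimage of $x\in X_n$ under $d_{n+1}\colon E_n\to X_n$ is the same as a triangle $\xi\in E_1$ with $d_2\xi=x_{0,n}$. There is exactly one such triangle. For $d_0$, cut along $\{1,n+1\}$ and use the unique $\xi\in E_1$ with $d_0\xi=x_{0,n}$.

Now let $n=0$. Given $v\in X_0$, choose $\xi\in E_1$ with $d_2\xi=s_0v$. Then $d_1\xi\in E$ and $d_1d_1\xi=v$, so $d_1\colon E\to X_0$ is surjective. It is injective because, for $e\in E$, the triangle $s_0e\in E_1$ is determined by $d_2s_0e=s_0d_1e$. For $d_0\colon E\to X_0$, argue in the same way with $d_0\xi=s_0v$ and with $d_0s_1e=s_0d_0e$.
\end{proof}

We may therefore define bijections $\tau\colon X_n\to X_n$ by
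\begin{equation}\label{eq:tau}
\tau(d_{n+1}y)=d_0y\qquad(y\in E_n).
\end{equation}
In words, if the long edge of a simplex lies in $E$, then $\tau$ carries its last face to its first face.

\begin{prop}\label{prop:tau}
The maps \eqref{eq:tau} form a paracyclic structure, and $\tau s_0X_0=E$.
\end{prop}
\begin{proof}
Given $x\in X_n$, take $y\in E_n$ with $d_{n+1}y=x$, so that $d_0y=\tau x$. The simplicial identities give the following table, in which $0\le i<n$.
\[
\begin{array}{c|c|c}
\text{simplex}&\text{last face}&\text{first face}\\ \hline
d_{i+1}y& d_{i+1}x& d_i\tau x\\
s_{i+1}y& s_{i+1}x& s_i\tau x\\
s_0y& s_0x& y\\
s_{n+1}y& y& s_n\tau x
\end{array}
\]
Each simplex in the left column has the same long edge as $y$, so $\tau$ carries the middle column to the right column. The first two rows give $\tau d_{i+1}=d_i\tau$ and $\tau s_{i+1}=s_i\tau$. The last two give $\tau^2s_0x=\tau y=s_n\tau x$. Finally, for $n\geq1$ we have $d_n\tau x=d_nd_0y=d_0d_{n+1}y=d_0x$. This proves \eqref{eq:pface} and \eqref{eq:pdeg}.

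The third row says that $\tau s_0$ is the inverse of $d_{n+1}\colon E_n\to X_n$. For $n=0$, this gives $\tau s_0X_0=E$.
\end{proof}

\subsubsection*{A paracyclic structure gives a dualizing subset}

\begin{prop}\label{prop:E}
If $\tau$ is a paracyclic structure, then $E=\tau s_0X_0$ is dualizing and \eqref{eq:tau} holds.
\end{prop}
\begin{proof}
For $z\in X_{n+1}$, applying $d_1\tau=\tau d_2$ a total of $n$ times gives $(\tau z)_{0,n+1}=\tau(z_{0,1})$. Thus $\tau z\in E_n$ if and only if $z_{0,1}$ is degenerate. By Lemma \ref{lem:unital}, it follows that $E_n=\tau s_0X_n$. By \eqref{eq:pface}, we have
\[
d_{n+1}\tau s_0=d_0s_0=\id,\qquad d_0\tau s_0=\tau d_1s_0=\tau
\]
on $X_n$. The first equation shows that $\tau s_0\colon X_n\to E_n$ is a bijection with inverse $d_{n+1}$. The second then shows that $d_0\colon E_n\to X_n$ is a bijection and that \eqref{eq:tau} holds.
\end{proof}

Propositions \ref{prop:tau} and \ref{prop:E} give mutually inverse maps between dualizing subsets and paracyclic structures. Together with Proposition \ref{prop:counit}, this proves Theorem \ref{thm:frob}.\qed

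\subsection{An example}

\begin{example}[Groupoids]
Let $X$ be the nerve of a groupoid. The triangles in $E_1$ with $d_2\xi=g$ correspond to the arrows in $E$ with the same source as $g$, and dually for $d_0$. So $E$ is dualizing exactly when it is a bisection, meaning that each object is the source of exactly one arrow in $E$ and the target of exactly one. The paracyclic structures associated to bisections in \cite[Section 4.4]{CMS} are therefore the only ones.
\end{example}

\section{\texorpdfstring{$\Gamma$}{Gamma}-sets and commutative structures in \texorpdfstring{$\Span$}{Span}}\label{sec:comm}

In this section, we show that $\Gamma$-structures on $X$ and commutative structures on $M(X)$ are both described by certain involutions of $X_2$.

\subsection{\texorpdfstring{$\Gamma$}{Gamma}-sets}

Let $\Phi_*$ be the category of the pointed sets $\fin n=\{*,1,\dots,n\}$ and pointed maps. We record a morphism $f\colon\fin n\to\fin m$ as the list $(A_1,\dots,A_m)$ of the disjoint subsets $A_k=f^{-1}(k)$ of $\{1,\dots,n\}$. The functor $\Cut\colon\Delta^\op\to\Phi_*$ takes $u\colon[m]\to[n]$ to the list of intervals
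\[
A_k=\{u(k-1)+1,\dots,u(k)\},\qquad 1\le k\le m.
\]
A \emph{$\Gamma$-structure} on $X$ is a functor $\Phi_*\to\Set$, written $f\mapsto f_*$, whose composite with $\Cut$ is $X$.

Let $t_i\in S_n$ be the transposition of $i$ and $i+1$. Any list of disjoint subsets can be permuted into a list of consecutive intervals. Hence $\Phi_*$ is generated by the maps $\Cut(u)$ and $t_i$. We will not need to know the relations between the two kinds of generator.

\subsection{The classification of commutative structures}

\begin{thm}\label{thm:comm}
Let $X$ be a $2$-Segal set. Sending a $\Gamma$-structure to the map $(t_1)_*\colon X_2\to X_2$ gives a bijection from $\Gamma$-structures on $X$ to commutative structures on $M(X)$.
\end{thm}

Suppose that $\theta\colon X_2\to X_2$ satisfies $d_1\theta=d_1$. By (C), for $0<i<n$ there is a unique map $\theta_i\colon X_n\to X_n$ with
\begin{equation}\label{eq:thetai}
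d_i\theta_ix=d_ix,\qquad(\theta_ix)_{i-1,i,i+1}=\theta(x_{i-1,i,i+1}).
\end{equation}
Note that $\theta_i$ does not change any face that omits the vertex $i$. We call $\theta$ a \emph{symmetry} if $\theta^2=\id$, $d_1\theta=d_1$, and $d_0\theta=d_2$, and if on $X_3$ we have
\begin{equation}\label{eq:H}
d_1\theta_2\theta_1=\theta d_2,\qquad d_3\theta_2\theta_1=d_0.
\end{equation}

\subsubsection*{A commutative structure amounts to a symmetry}

\begin{prop}\label{prop:sym}
The commutative structures on $M(X)$ are exactly the symmetries.
\end{prop}
\begin{proof}
A $2$-morphism $pq\Rightarrow qp$ is a map $\theta\colon X_2\to X_2$ that preserves $d_1$ and exchanges $d_0$ with $d_2$. The symmetry axiom says that $\theta^2=\id$.

Use \eqref{eq:assoc} to identify the apex of each span in \eqref{eq:hexagon} with $X_3$, so that the associators become identities. In the second row, $\gamma$ is applied twice to an inner product, and the composite is $\theta_2\theta_1$. In the first row, $\gamma$ is applied to the outer product, and the composite takes $x$ to the unique $y$ with $(d_1y,d_3y)=(\theta d_2x,d_0x)$. So the hexagon axiom is \eqref{eq:H}.
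\end{proof}

\subsubsection*{A \texorpdfstring{$\Gamma$}{Gamma}-structure gives a symmetry}

\begin{prop}\label{prop:unique}
For any $\Gamma$-structure on $X$, the map $\theta=(t_1)_*\colon X_2\to X_2$ is a symmetry, and it determines the $\Gamma$-structure.
\end{prop}
\begin{proof}
We also write $d_i$ for the morphism of $\Phi_*$ that induces the face map $d_i$. On $\fin2$ we have $t_1^2=\id$, $d_1t_1=d_1$, and $d_0t_1=(\{1\})=d_2$. On $\fin n$, the corner at $i$ is induced by $\kappa=(\{i\},\{i+1\})$, and we have $d_it_i=d_i$ and $\kappa t_i=t_1\kappa$. Hence $(t_i)_*=\theta_i$ by \eqref{eq:thetai}, and $\theta$ determines the action of every generator of $\Phi_*$. Finally, on $\fin3$ we have $t_2t_1=(\{2\},\{3\},\{1\})$, so
\[
d_1t_2t_1=(\{2,3\},\{1\})=t_1d_2,\qquad d_3t_2t_1=(\{2\},\{3\})=d_0 .
\]
This gives \eqref{eq:H}.
\end{proof}

\subsubsection*{A symmetry gives a \texorpdfstring{$\Gamma$}{Gamma}-structure}

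Let $\theta$ be a symmetry.

\begin{lem}\label{lem:action}
There is an action of $S_n$ on $X_n$ in which $t_i$ acts as $\theta_i$.
\end{lem}
\begin{proof}
The group $S_n$ is presented by the generators $t_i$ and the Coxeter relations $t_i^2=1$, $t_it_j=t_jt_i$ for $|i-j|\geq2$, and $t_it_{i+1}t_i=t_{i+1}t_it_{i+1}$ \cite[Proposition 1.5.4]{BB}. The first relation is clear for the $\theta_i$.

If $|i-j|\ge2$, then using (C) twice shows that a simplex is determined by its corners at $i$ and $j$ and its face omitting both $i$ and $j$. Each of $\theta_i,\theta_j$ applies $\theta$ to its own corner and fixes the other two pieces. So they commute.

For the last relation, cut along $\{i-1,i+2\}$. The maps $\theta_i,\theta_{i+1}$ fix the piece that omits $i$ and $i+1$. By \eqref{eq:thetai}, they act on the piece $x_{i-1,\dots,i+2}$ as $\theta_1,\theta_2$. We may thus take $n=3$. With $c=\theta_2\theta_1$, equations \eqref{eq:thetai} and \eqref{eq:H} give
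\[
d_1c\,\theta_2=\theta d_2=d_1\theta_1c,\qquad d_3c\,\theta_2=\theta d_0=d_3\theta_1c.
\]
Hence $c\,\theta_2=\theta_1c$ by (C), as required.
\end{proof}

We now extend a simplex $x\in X_n$ to a cube, that is, to a simplicial map from the nerve of the poset of subsets of $\{1,\dots,n\}$ to $X$. Let $L,A_1,\dots,A_m$ be pairwise disjoint subsets of $\{1,\dots,n\}$, possibly empty. For $0\le k\le m$, put $U_k=L\cup A_1\cup\dots\cup A_k$ and $n_k=|U_k|$. Choose $\sigma\in S_n$ with $\sigma(U_k)=\{1,\dots,n_k\}$ for all $k$, and define
\[
x[L\mid A_1,\dots,A_m]=(\sigma x)_{n_0,\dots,n_m}\in X_m.
\]
Any other choice of $\sigma$ differs by a permutation that preserves each $\{1,\dots,n_k\}$. Such a permutation is a product of $t_i$ with $i\notin\{n_0,\dots,n_m\}$, and the corresponding $\theta_i$ do not change the face in question. So the definition does not depend on $\sigma$.

A choice of $\sigma$ for the chain $U_0\subseteq\dots\subseteq U_m$ also serves for every subchain. Hence, for $u\colon[k]\to[m]$,
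\begin{equation}\label{eq:simplicial}
u^*\bigl(x[L\mid A_1,\dots,A_m]\bigr)=x[U_{u(0)}\mid A'_1,\dots,A'_k],\qquad A'_l=U_{u(l)}\setminus U_{u(l-1)}.
\end{equation}
For example, $d_0$ moves $A_1$ into $L$, an inner face merges two adjacent blocks, $d_m$ discards $A_m$, and a degeneracy inserts an empty block.

\begin{lem}\label{lem:cube}
Let $x\in X_n$, and let $L,A_1,\dots,A_m$ be as above.
\begin{enumerate}
\item For $0<j<m$, we have $\theta_j\,x[L\mid \dots,A_j,A_{j+1},\dots]=x[L\mid \dots,A_{j+1},A_j,\dots]$.
\item The simplex $x[L\mid A_1,\dots,A_m]$ does not depend on $L$.
\end{enumerate}
\end{lem}
\begin{proof}
Say that disjoint sets $A$ and $B$ \emph{commute} if $\theta\,x[L\mid A,B]=x[L\mid B,A]$ for all $L$ disjoint from both. This relation is symmetric, since $\theta^2=\id$. If $A_j$ and $A_{j+1}$ commute, then the equation in (1) holds: by \eqref{eq:simplicial}, its two sides have the same face $d_j$ and the same corner at $j$. So (1) will follow once we show that any two disjoint sets commute.

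First, $A$ commutes with $\emptyset$. With $e=x[L\mid A]$, this is the claim that $\theta s_1e=s_0e$. The edge $d_2\theta s_1e=d_0s_1e$ is degenerate, so $\theta s_1e=s_0e'$ for some $e'$ by Lemma \ref{lem:unital}. Applying $d_1$ gives $e'=e$.

Second, distinct singletons $A$ and $B$ commute. If $\sigma$ computes $x[L\mid A,B]$ and $i=|L|+1$, then $t_i\sigma$ computes $x[L\mid B,A]$. The claim is then the second equation of \eqref{eq:thetai}, applied to $\sigma x$.

Third, suppose that $A,B,C$ are pairwise disjoint and that $A$ commutes with both $B$ and $C$. For $L$ disjoint from all three, we then have
\[
\theta_2\theta_1\,x[L\mid A,B,C]=x[L\mid B,C,A].
\]
By \eqref{eq:simplicial}, the two equations \eqref{eq:H} evaluated at $x[L\mid A,B,C]$ become
\begin{equation}\label{eq:two}
x[L\mid B\cup C,A]=\theta\,x[L\mid A,B\cup C],\qquad x[L\mid B,C]=x[L\cup A\mid B,C].
\end{equation}
The first says that $A$ commutes with $B\cup C$. By induction on their total size, any two disjoint sets commute. This proves (1).

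The second equation of \eqref{eq:two} now holds for all pairwise disjoint $L,A,B,C$, and taking $L=\emptyset$ proves (2) for $m=2$. For general $m$, it follows from this and \eqref{eq:simplicial} that the triangles of $x[L\mid A_1,\dots,A_m]$ do not depend on $L$. By (T), neither does the simplex.
\end{proof}

\begin{prop}\label{prop:exist}
For a morphism $f=(A_1,\dots,A_m)\colon\fin n\to\fin m$ and $x\in X_n$, put
\[
f_*x=x[\emptyset\mid A_1,\dots,A_m].
\]
This defines a $\Gamma$-structure on $X$ in which $t_1$ acts on $X_2$ as $\theta$.
\end{prop}
\begin{proof}
Taking $\sigma=\id$ shows that $\id_*x=x$. The list of $\Cut(u)\circ f$ is the list $(A'_1,\dots,A'_k)$ in \eqref{eq:simplicial}, and the list of $t_j\circ f$ is obtained by exchanging $A_j$ and $A_{j+1}$. Therefore \eqref{eq:simplicial} and Lemma \ref{lem:cube} give
\[
(\Cut(u)\circ f)_*=u^*f_*,\qquad (t_j\circ f)_*=\theta_jf_* .
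\]
With $f=\id$, these say that $\Cut(u)_*=u^*$ and $(t_j)_*=\theta_j$. Hence $(g\circ f)_*=g_*f_*$ for every $f$ and every generator $g$ of $\Phi_*$, and so for every $g$.
\end{proof}

By Propositions \ref{prop:unique} and \ref{prop:exist}, $\Gamma$-structures on $X$ are in bijection with symmetries. Together with Proposition \ref{prop:sym}, this proves Theorem \ref{thm:comm}.\qed

\subsection{An example}

\begin{example}[Partial monoids]
Let $X$ be the nerve of a partial monoid. The only candidate for a symmetry is $\theta(p,q)=(q,p)$, and it is a symmetry exactly when the partial monoid is commutative. In that case, for $x=(x_1,\dots,x_n)$, we have
\[
x[L\mid A_1,\dots,A_m]=\Bigl(\prod_{i\in A_1}x_i,\;\dots,\;\prod_{i\in A_m}x_i\Bigr).
\]
Lemma \ref{lem:cube} says that the two evident properties of this formula persist in every $2$-Segal set with a symmetry.
\end{example}

\end{document}
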